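# Uncountable Sets and Their Sizes

Claude

*Autonomous unpublished manuscript*

## Preface

A theory of size on which the whole exceeds the part should still allow a smaller set to be matched by a part of a larger one. This is Katz's *representation principle*. For theories in which sizes also multiply along Cartesian products, published work obtains the principle only for countable sets. Di Nasso and Forti raised the problem of extending it to all subsets of the spaces $\mathbb R^k$.

We show that the extension is consistent with ZFC. Under hypotheses true in the constructible universe, there is a way of counting all subsets of all the spaces $\mathbb R^k$ by hypernatural numbers which respects sums, products and the representation principle.

Our sizes count each countable set along a chain of finite subsets, as Katz's do on $\mathbb N$. We also show that the existence of such a system of sizes is independent of ZFC + CH.

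# 1. Introduction

## 1.1 The problem

A *point set* is a subset of some $\mathbb R^k$, $k\ge1$. Let Fin be the set of finite subsets of $\mathbb R$. The *count* of $A\subseteq\mathbb R^k$ is the function
$$\#A(F)=|A\cap F^k|\qquad(F\in\mathrm{Fin}).$$
An ultrafilter $\mathcal U$ on Fin is *fine* if it contains every *cone* $\{F:x\in F\}$. The *size*, or *numerosity*, $\mathfrak n(A)$ is the class of $\#A$ in $\mathbb N^{\mathrm{Fin}}/\mathcal U$.

For any fine ultrafilter, sizes are linearly ordered, finite sets have their usual sizes, and three principles hold.

> **SUM.** If $A,B\subseteq\mathbb R^k$ are disjoint, then $\mathfrak n(A\cup B)=\mathfrak n(A)+\mathfrak n(B)$.
>
> **PRODUCT.** $\mathfrak n(A\times B)=\mathfrak n(A)\,\mathfrak n(B)$.
>
> **SUBSET.** If $A\subsetneq B$, then $\mathfrak n(A)<\mathfrak n(B)$.

The problem is to secure a fourth.

> **REP.** If $\mathfrak n(A)<\mathfrak n(B)$, then $\mathfrak n(A)=\mathfrak n(C)$ for some $C\subsetneq B$.

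With REP, *smaller than* is definable from *same size as* in Cantor's manner. Moreover, the sizes then form the whole nonnegative part of a discretely ordered ring.

REP allows at most $\mathfrak c$ sizes below $\mathfrak n(\mathbb N)$, but there are $2^{\mathfrak c}$ point sets, and the difference of any two sizes must again be a size. So we must supply every uncountable set with subsets of all smaller sizes, in all dimensions at once, while keeping control of every small difference between large counts.

## 1.2 Katz and the theory of numerosities

Katz [K] put REP in his theory CS of class size and axiomatized that theory. He proposed models over $\mathcal P(\mathbb N)$ obtained by counting along initial segments, and he suggested enriching the theory with products of sizes. His Theorem 6.2.5 asserts REP for every nonprincipal ultrafilter on $\mathbb N$. In fact REP requires a special ultrafilter (see 5.2.1), and we do not use that theorem.

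Benci and Di Nasso [BD] obtained sums, products and REP for countable labelled sets from a selective ultrafilter. Blass, Di Nasso and Forti [BDF] showed that asymptotic numerosities on the sets $\mathbb N^k$ correspond to quasi-selective ultrafilters.

Di Nasso and Forti [DF1] assigned numerosities to all point sets over $\mathbb R$. Under additional hypotheses they obtained REP for the countable ones, and they left the uncountable case open. Forti [F] calls REP the *proper subset property* and describes its extension to uncountable sets as the main open question of the subject.

The papers [DF2, F] treat the weaker *difference property*, which asks only that the difference of two sizes be the size of some set. The paper [DF2] leaves open whether even that property is compatible with the *weak Hume principle*, which says that greater cardinality implies greater size.

## 1.3 Aims and outline

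**Definition 1.3.1.** A fine ultrafilter is *locally asymptotic* iff, for each countably infinite $Z\subseteq\mathbb R$, there are finite sets $\emptyset=Z_0\subsetneq Z_1\subsetneq\cdots$ with union $Z$ such that, for almost all $F$, the set $F\cap Z$ is one of the $Z_i$.

Let **(H)** be the conjunction of Martin's Axiom, $\diamondsuit_{\mathfrak c}$ and $2^{\mathfrak c}=\mathfrak c^+$. It follows from $V=L$.

**Theorem A.** *Assume* (H). *There is a fine ultrafilter on* Fin *for which:*

1. *REP holds for all point sets, of equal or different dimensions.*
2. *For each $j\ge1$, every point set can be partitioned into $j$ sets of the same size and fewer than $j$ further points.*
3. *Every point set of cardinality $\mathfrak c$ is larger than every point set of smaller cardinality.*
4. *The ultrafilter is locally asymptotic, and the chain for $\mathbb N$ consists of its initial segments.*

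Under $V=L$, clause 3 is the weak Hume principle for point sets.

**Theorem B.** *Assume CH and the P-ideal dichotomy on $\omega_1$. Then no locally asymptotic fine ultrafilter satisfies REP, even for subsets of $\mathbb R$ alone.*

Chapter 2 handles sets of cardinality below $\mathfrak c$, adapting the usual construction of selective ultrafilters. Chapter 3 develops a formal calculus for larger sets, in which counts become polynomials in an auxiliary variable. It uses indiscernibles in the manner of Ehrenfeucht and Mostowski. Chapter 4 uses the calculus to produce subsets of prescribed size. Chapter 5 proves the two theorems. The Appendix lists the results we assume.

# 2. Small Sets

## 2.1 Local functions

We assume (H) through Section 5.1. Put $\kappa=\mathfrak c$, and identify $\mathbb R$ with $\kappa$ so that $\mathbb N$ becomes $\omega$. A set is *small* iff its cardinality is below $\kappa$, and *large* otherwise.

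**Definition 2.1.1.** A set $Z\subseteq\kappa$ *supports* a function on Fin iff the value at $F$ depends only on $F\cap Z$. A function is *local* iff it has a small support. A subset of Fin is local iff its characteristic function is.

Counts of small point sets are local. There are $\kappa$ local functions into $\mathbb Q$.

**Fact 2.1.2.** If $B$ is a large point set, there are a finite *root* $R$ and $\kappa$ tuples in $B$ whose sets of entries outside $R$ are nonempty, pairwise disjoint and of one cardinality. We call these sets the *tails*.

This is the $\Delta$-system lemma, applied to the ranges of the tuples in $B$.

## 2.2 An ultrafilter for small sets

**Theorem 2.2.1.** *There is a fine ultrafilter $\mathcal U_0$ with the following properties, where "a.e." refers to $\mathcal U_0$.*

(a) *If $B$ is a small point set, $h:\mathrm{Fin}\to\mathbb N$ is local, and $h\le\#B$ a.e., then $h=\#C$ a.e. for some $C\subseteq B$.*

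(b) *If $B$ is a large point set and $h:\mathrm{Fin}\to\mathbb N$ is local, then $h\le\#B_0$ a.e. for some small $B_0\subseteq B$.*

(c) *Clause 4 of Theorem A holds.*

*Proof.* List as $(B_\alpha,h_\alpha,Z^\alpha)$, $\alpha<\kappa$, all triples consisting of a small point set, a local function into $\mathbb N$, and a countably infinite subset of $\kappa$. Let $(D_\alpha)$ be a diamond sequence for sets of tuples.

We build an increasing chain of proper filters, each generated by the cones and fewer than $\kappa$ other local sets. The first has one other generator: the set of $F$ for which $F\cap\omega$ is an initial segment.

A set is *positive* iff it meets every member of the current filter. Suppose a small set $S$ supports the other generators and the data under consideration. A *test set* is a finite intersection of those generators and of cones at points of $S$. There are fewer than $\kappa$ test sets, and a set supported by $S$ is positive if it meets them all.

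Stage $\alpha$ has three steps.

*First*, if $D_\alpha$ is a point set, add all the sets $\{\#D_\alpha\ge h_\beta\}$, $\beta<\alpha$, provided the filter remains proper.

*Second*, let $B=B_\alpha$ and $m=\min(h_\alpha,\#B)$. We find $C\subseteq B$ such that $\{\#C=m\}$ is positive, and we add that set.

If $\{m=j\}$ is positive for some integer $j$, any $j$-element subset of $B$ will do. If $\{\#B-m=j\}$ is positive, take the complement in $B$ of such a subset. Otherwise every test set contains sets $F$ for which both $m(F)$ and $\#B(F)-m(F)$ are arbitrarily large. So, given a test set, any finite partial function $B\to2$ extends to one that is defined on $B\cap F^k$ and takes the value 1 exactly $m(F)$ times there, for some $F$ in the test set. Martin's Axiom gives $C$.

*Third*, apply Martin's Axiom to the finite strictly increasing chains of finite subsets of $Z^\alpha$ that begin with $\emptyset$. Given a test set, any such chain can be extended by a set $F\cap Z^\alpha$ with $F$ in the test set. We obtain a chain $(Z_i)$ with union $Z^\alpha$ such that $\{F:\exists i\ (F\cap Z^\alpha=Z_i)\}$ is positive. Add this set.

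Let $\mathcal U_0$ extend all these filters. Then (a) and (c) hold.

For (b), take a root $R$ and tails for $B\subseteq\kappa^k$. There is a limit ordinal $\alpha$ such that:

- $R\subseteq\alpha$, and $h=h_\beta$ for some $\beta<\alpha$;
- each generator added before stage $\alpha$, and each $h_\gamma$ with $\gamma<\alpha$, has a support bounded in $\alpha$;
- each interval $(\gamma,\alpha)$ includes infinitely many tails;
- $D_\alpha=B\cap\alpha^k$.

Indeed, the first three requirements hold on a club, and the last on a stationary set.

Take finitely many earlier generators and cones, and a set $F\supseteq R$ belonging to them. Adding tails that lie high enough in $\alpha$ makes $\#D_\alpha$ as large as we please. It affects neither membership in these sets nor the values of finitely many given $h_\gamma$. So the first step added its sets at stage $\alpha$, and we may take $B_0=D_\alpha$. ∎

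Fix $\mathcal U_0$, and let $\mathcal F$ be the family of its local members. Every ultrafilter containing $\mathcal F$ agrees with $\mathcal U_0$ on local sets, and so has properties (a)–(c). The local functions into $\mathbb Q$, taken modulo $\mathcal F$, form an ordered field $K$.

# 3. A Formal Theory of Large Counts

We want an ultrafilter containing $\mathcal F$ in which each difference of counts either equals a local function or exceeds all local functions in absolute value. To find it, we study what happens to a count when many distant points are added to $F$.

## 3.1 Polynomial functions

**Definition 3.1.1.** A function $f:\mathrm{Fin}\to\mathbb Q$ has *order at most $d$ over* a small set $Z$ iff, for each finite $E\subseteq Z$, there is a function $a_E$ with finitely many values such that
$$f(E\cup G)=\sum_{s\subseteq G,\ |s|\le d}a_E(s)\qquad\text{for all finite }G\subseteq\kappa\setminus Z.$$
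We then call $f$ a *polynomial function*.

The property persists when $Z$ is enlarged. The functions of order 0 are the local ones, and the count of a subset of $\kappa^k$ has order at most $k$.

The polynomial functions form a ring. Let $\mathcal A$ be its quotient by the ideal of functions that vanish on a member of $\mathcal F$. Then $K\subseteq\mathcal A$. We use the same letter for a function and its class.

**Definition 3.1.2.** A *remote type* of length $l$ is an ultrafilter on $\kappa^l$ that contains, for each small $Z$, the set of injective tuples from $\kappa\setminus Z$. A *local type* $q$ is a local function that assigns to each $F$ a remote type $q(F)$ of a fixed length. Put
$$T_qf(F)=\lim_{x\to q(F)}f(F\cup x),\qquad \Delta_qf=T_qf-f,$$
where $F\cup x$ is $F$ together with the entries of $x$. A single remote type counts as a constant local type.

**Fact 3.1.3.** $T_q$ is a ring homomorphism on the polynomial functions and fixes the local ones. It induces a $K$-algebra homomorphism of $\mathcal A$. The operator $\Delta_q$ lowers any positive order by at least one.

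*Proof.* Let $f$ have order at most $d$ over a set $Z$ that supports $q$. For fixed $F$, the function $x\mapsto f(F\cup x)$ takes finitely many values on tuples outside $Z$. So the limit is attained almost everywhere, and it respects sums and products.

In the expansion of $f(F\cup x)-f(F)$, each set $s$ meets $x$, and so has at most $d-1$ points in $F$. This gives the claim about order. Finally, if $f$ vanishes on a local set, so does $T_qf$. ∎

**Lemma 3.1.4.** *If $g\in\mathcal A\setminus K$, then $\Delta_qg\ne0$ in $\mathcal A$ for some local type $q$.*

*Proof.* Let $g$ have order at most $d$ over $Z_0$. For each finite $E$, choose a longest nonempty sequence $q_1,\dots,q_n$ of remote types, each of length at most $d$, such that
$$g^E=\Delta_{q_n}\cdots\Delta_{q_1}g$$
is nonzero at $E$. Necessarily $n\le d$. If there is no such sequence, put $n=0$ and $g^E=g$. In either case, $\Delta_qg^E(E)=0$ for every remote type $q$ of length at most $d$.

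It follows that there is a small set $Z(E)\supseteq Z_0\cup E$ such that $g^E(E\cup G)=g^E(E)$ whenever $G$ misses $Z(E)$ and $|G|\le d$. Otherwise the counterexamples of some one cardinality would carry a remote type $q$ with $\Delta_qg^E(E)\neq0$. Since $g^E$ has order at most $d$ over $Z_0$, the equation holds for all finite $G$ missing $Z(E)$.

Choose a small $Z$ such that $Z(E)\subseteq Z$ for every finite $E\subseteq Z$. Then
$$g^E(F)=g^E(E)\quad\text{whenever }F\cap Z=E.$$
On some member of $\mathcal F$, the number $n$ and the lengths of the types chosen for $E=F\cap Z$ are constant. If $n=0$, then $g\in K$, contrary to hypothesis.

So the chosen types define local types $q_1,\dots,q_n$, which we extend arbitrarily off that member of $\mathcal F$. Remote points do not change $F\cap Z$. Hence on that member
$$\Delta_{q_n}\cdots\Delta_{q_1}g(F)=g^E(F)=g^E(E)\neq0.$$
Therefore $\Delta_{q_1}g\ne0$ in $\mathcal A$. ∎

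## 3.2 Arrays

Fix positive integers $l_1,\dots,l_r$. For $w\in\mathbb N^r$, a *$w$-tuple* is a tuple arranged in $r$ *rows*, where row $i$ consists of $w_i$ *blocks* of length $l_i$. We write $|e|=\sum e_i$ and $\binom we=\prod\binom{w_i}{e_i}$.

**Definition 3.2.1.** An *array* is a family $(p_w)_{w\in\mathbb N^r}$ of remote types of $w$-tuples with the following property: deleting any one block from row $i$ carries $p_w$ to the type whose index has $w_i-1$ in place of $w_i$. A *local array* is a local function that assigns to each $F$ an array, with $l_1,\dots,l_r$ fixed.

For a given local array, write $T_w$ for $T_{p_w}$.

**Fact 3.2.2.**

(a) For each polynomial function $f$ there are unique functions $f_e$ such that
$$T_wf=\sum_e\binom we f_e\qquad(w\in\mathbb N^r).$$
We have $f_0=f$, and $f_e=0$ when $|e|$ exceeds the order of $f$. Each $f_e$ is an integer combination of the functions $T_wf$.

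(b) If $B$ is a point set, then $(\#B)_e(F)$ is, for $p_e(F)$-almost all $x$, the number of tuples in $B$ that have their entries in $F\cup x$ and meet every block of $x$.

*Proof.* Expand $f(F\cup x)$ as in 3.1.1, and group the sets $s$ by the collection of blocks they meet. By 3.2.1, the limit of the sum over one group depends only on the numbers $e_i$ of blocks it uses from the various rows. Call this limit $f_e(F)$. There are $\binom we$ groups with these numbers. Binomial inversion gives uniqueness and the last assertion of (a). Grouping the tuples of $B$ in the same way gives (b). ∎

Thus $f\mapsto f_e$ is well defined and $K$-linear on $\mathcal A$.

## 3.3 Schemes

We now replace the lengths of the rows by formal expressions.

**Definition 3.3.1.** A polynomial in $\mathcal A[t]$ is *dominant* iff its degree is positive and its leading coefficient is a positive element of $K$.

A *scheme* $\sigma$ consists of a local array with $r\ge0$ rows and dominant polynomials $w_1,\dots,w_r$, called its *weights*. For $f\in\mathcal A$, put
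$$\sigma(f)=\sum_e\binom we f_e\in\mathcal A[t].$$

The map $\sigma$ is $K$-linear and fixes $K$. Sums and products of dominant polynomials are dominant. The lower coefficients of a weight need not be local. This will allow an equation, once arranged, to survive the later addition of rows.

There are three ways of changing a scheme.

*Dilation.* Replace $t$ by $t^D$ in the weights. This replaces $t$ by $t^D$ in every $\sigma(f)$.

*Splitting.* Suppose $w_i=u+v$, where $u$ and $v$ are dominant. Replace row $i$ by two rows with weights $u$ and $v$, and let $p_{\dots,a,b,\dots}$ be the old $p_{\dots,a+b,\dots}$. Then $f_{\dots,a,b,\dots}$ is the old $f_{\dots,a+b,\dots}$. By Vandermonde's identity, no $\sigma(f)$ changes.

*Adding a row.* Let $q$ be a local type, and put $\tau(f)=\sum_j\binom tj\Delta_q^jf$. At $t=n\in\mathbb N$ this is $T_q^nf$, so $\tau:\mathcal A\to\mathcal A[t]$ is a $K$-algebra homomorphism. Extend it to $\mathcal A[t]$ by
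$$\hat\tau\Big(\sum_j a_jt^j\Big)=\sum_j\tau(a_j)\,t^{Dj}.$$
Give the array a new row by taking the iterated-limit product of $j$ copies of $q$ with $p_w$, so that $T_{(j,w)}=T_q^jT_w$. Then $f_{(j,e)}=\Delta_q^jf_e$. Give the new row weight $t$ and the old rows weights $\hat\tau(w_i)$. The resulting map is $\hat\tau\circ\sigma$.

For any finitely many dominant polynomials, $\hat\tau$ preserves their leading coefficients once $D$ is large enough. In particular, we get a scheme. The old weights keep their constant terms, and the new weight has constant term 0.

## 3.4 Coherent theories

**Definition 3.4.1.** A *condition* is an expression $f=0$ or $f\gg0$, where $f\in\mathcal A$. A scheme $\sigma$ *satisfies* the first iff $\sigma(f)=0$, and the second iff $\sigma(f)$ is dominant. A *theory* is a set of conditions.

For a theory $\Sigma$, let $I(\Sigma)$ be the ideal of $\mathcal A$ generated by those $f$ for which $f=0$ is in $\Sigma$. Let $J(\Sigma)$ consist of those $f\in I(\Sigma)$ such that, for each integer $n\ge1$, the value $f(F)/n$ is an integer for $\mathcal U_0$-almost all $F$.

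$\Sigma$ is *coherent* iff each finite subset of $\Sigma$ is satisfied by a scheme whose weights have their constant terms in $J(\Sigma)$.

The empty theory is coherent, and so is the union of a chain of coherent theories. The set $J(\Sigma)$ is a rational vector space. It is closed under products and under multiplication by integer-valued polynomial functions. Hence

$$\binom ue\in J(\Sigma)\quad\text{whenever }u\in J(\Sigma)^r\text{ and }e\ne0.\tag{1}$$

**Lemma 3.4.2.** *If $\Sigma$ is coherent, there is an ultrafilter $\mathcal U\supseteq\mathcal F$ such that:*

- *$f=0$ holds $\mathcal U$-a.e. for each condition $f=0$ in $\Sigma$;*
- *$f>h$ holds $\mathcal U$-a.e. for each condition $f\gg0$ in $\Sigma$ and each local $h$.*

*Proof.* We check the finite intersection property. Take finitely many conditions, finitely many local functions $h$, and $Y\in\mathcal F$. Take a scheme as in 3.4.1, and fix representatives for the coefficients of its weights.

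The weights and the relevant polynomials $\sigma(f)$ have finitely many coefficients altogether. Shrink $Y$ within $\mathcal F$ so that, on $Y$, those that are zero in $\mathcal A$ vanish and the leading coefficients of the dominant polynomials are positive. Choose $F_0\in Y$ at which the constant terms of the weights are integers.

Evaluate all coefficients at $F_0$, and let $t$ be a large integer divisible by the denominators that occur. The weights become a vector $w\in\mathbb N^r$. Also, $T_wf(F_0)=0$ for each of our conditions $f=0$, and $T_wf(F_0)$ exceeds the numbers $h(F_0)$ for each of our conditions $f\gg0$.

For $p_w(F_0)$-almost all $x$, we have $f(F_0\cup x)=T_wf(F_0)$ for all these $f$, and $x$ misses supports of $Y$ and of the functions $h$. Then $F_0\cup x$ meets every requirement. ∎

**Lemma 3.4.3.** *Let $\Sigma$ be coherent and $f\in\mathcal A$. Then either $f\in K+I(\Sigma)$, or one of $\Sigma\cup\{f\gg0\}$ and $\Sigma\cup\{-f\gg0\}$ is coherent.*

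*Proof.* Suppose that neither theory is coherent. One finite $\Sigma_0\subseteq\Sigma$ witnesses both failures. Let $\sigma$ satisfy $\Sigma_0$, with the constant terms of its weights in $J(\Sigma)$.

Suppose that $\sigma(f)$ has a leading coefficient $g\notin K$. Choose $q$ by 3.1.4 and add a row, with $D$ large. The new scheme still satisfies $\Sigma_0$. The leading coefficient of the new $\sigma(f)$ is that of $\tau(g)$. This is $\Delta_q^jg/j!$ for some $j\ge1$, and it has lower order than $g$.

After finitely many such steps, $\sigma(f)$ is zero or has its leading coefficient in $K$. By the choice of $\Sigma_0$, neither $\sigma(f)$ nor $-\sigma(f)$ is dominant. So $\sigma(f)=c$ for some $c\in K$. Setting $t=0$ gives
$$c=f+\sum_{e\neq0}\binom{w(0)}e f_e,$$
and the sum lies in $I(\Sigma)$. ∎

# 4. Subsets of Prescribed Size

## 4.1 Generic subsets

A sufficiently generic subset of $B$ can be made to meet an array in any way we choose, without affecting the functions already in use.

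**Lemma 4.1.1.** *Let $B\subseteq\kappa^k$, and let $\mathcal S$ be a set of at most $\kappa$ polynomial functions. There is a set $C\subseteq B$ with the following property.*

*Given an array $p$, a finite set $E$, and integers $0\le c_e\le(\#B)_e(E)$ for $e\neq0$, there is an array $p'$ with the same block lengths such that:*

(a) *for $f\in\mathcal S$, the functions $f_e$ are the same for $p'$ as for $p$;*

(b) *for $p'$, we have $(\#C)_e(F)=c_e$ whenever $e\neq0$ and $F\supseteq E$.*

*Proof.* Consider the structure on $\kappa$ that has the ordering, the relation $B$, a name for each point, and the relations $\{x\in\kappa^l:f(F\cup x)=v\}$ for $f\in\mathcal S$, $F\in\mathrm{Fin}$, $l\ge1$ and $v\in\mathbb Q$. It has $\kappa$ definable sets.

Call $W\subseteq\kappa^l$ *unbounded* iff it contains injective tuples whose least entries are arbitrarily high. A *pattern* over $E$ is a $k$-tuple of elements of $E$ and variables $x_1,\dots,x_l$ in which at least one variable occurs.

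List as $(W_\xi,E_\xi,\Pi_\xi)$, $\xi<\kappa$, all triples consisting of an unbounded definable set, a finite set, and a set of patterns over that finite set in the corresponding variables. Recursively choose an injective tuple $x^\xi\in W_\xi$ whose entries lie above $E_\xi$ and above all entries of earlier tuples. Put
$$C=B\cap\{\pi(x^\xi):\xi<\kappa,\ \pi\in\Pi_\xi\}.$$

The greatest entry of $\pi(x^\xi)$ belongs to $x^\xi$. Consequently:

> ($*$) If $F\supseteq E_\xi$ lies below $x^\xi$, then the members of $C$ that have their entries in $F\cup x^\xi$ and meet $x^\xi$ are exactly the tuples $\pi(x^\xi)\in B$ with $\pi\in\Pi_\xi$.

Now fix $p$, $E$ and $(c_e)$. A *requirement* on an $e$-tuple $y$, where $e\ne0$, is a statement of one of two kinds:

1. $y\in W$, for a given definable $W\in p_e$;
2. exactly $c_e$ members of $C$ have their entries in $F\cup y$ and meet every block of $y$, for a given finite $F\supseteq E$.

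We claim that, given finitely many requirements and any $w\ne0$, there is a $w$-tuple all of whose selections of blocks meet the requirements that apply to them.

Choose a definable $W\in p_w$ on which the following hold. All selections meet the requirements of the first kind. All entries are distinct and lie above $E$ and above the sets $F$ mentioned. For each pattern $\pi$ over $E$, the truth value of $\pi(x)\in B$ is constant.

Consider a nonempty selection of blocks, with $e_i$ blocks from row $i$. By 3.2.2(b), exactly $(\#B)_e(E)$ patterns use just these blocks and yield members of $B$. Choose $c_e$ of them. Let $\Pi$ consist of the patterns chosen for all the selections. Then $(W,E,\Pi)$ has some index $\xi$, and by ($*$) the tuple $x^\xi$ proves the claim.

Finally, consider the compact space of all families $(p'_e)$ of ultrafilters on $e$-tuples. We want $p'_e$ to contain the set defined by each requirement. We also want the deletion property of 3.2.1 to hold for each deletion and each set of tuples. Each of these demands is a closed condition.

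Given finitely many demands, apply the claim with very long rows. By the product Ramsey theorem, pass to long subrows on which membership of a selection in each set mentioned depends only on the numbers of blocks selected from the rows. The principal ultrafilters at initial selections meet the given demands.

By compactness, some family $p'$ meets all the demands. It agrees with $p$ on definable sets. So its types are remote, and (a) holds. The requirements of the second kind give (b). ∎

## 4.2 The cutting theorem

A *combination* is a rational linear combination of counts.

**Theorem 4.2.1.** *Let $\Sigma$ be coherent, with $|\Sigma|\le\kappa$. Let $B\subseteq\kappa^k$ be large, and let $m$ be a combination. Suppose that $\Sigma$ contains*
$$m\gg0\qquad\text{and}\qquad 2\#B-3m\gg0.$$
*Then there are $C\subseteq B$ and $c\in K$ such that $\Sigma'=\Sigma\cup\{\#C-m-c=0\}$ is coherent.*

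The idea is to regard $\sigma(\#B)$ as the volume of a union of boxes. We split the rows until some collection of the resulting boxes has exactly the volume we want. Lemma 4.1.1 then lets $C$ occupy just those boxes.

*Proof.* **Step 1: the choice of $C$ and $c$.** Take $C$ from 4.1.1, where $\mathcal S$ contains a representative of each element mentioned in $\Sigma$.

Choose an integer $N\ge1$ such that $Nm$ is integer-valued. Let $r_j\in[0,j!)$ be the residue of $N(\#C-m)$ modulo $j!$ on a set in $\mathcal U_0$. Put
$$c(F)=r_{|F\cap\omega|}/N,\qquad \rho=\#C-m-c.$$
We have $r_i\equiv r_j\pmod{j!}$ for $i\ge j$. So $N\rho$ is divisible by each $j!$ on a set in $\mathcal U_0$. Hence $\rho$ belongs to $J=J(\Sigma')$.

Fix a finite $\Sigma_0\subseteq\Sigma$ that contains the two displayed conditions. Let $\sigma$ satisfy $\Sigma_0$, with the constant terms of its weights in $J$. We shall modify $\sigma$ so that it retains these properties and also satisfies $\rho=0$.

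**Step 2: preparation.** Take a root $R$ and tails for $B$. Let $q$ be a remote type concentrating on enumerations of the tails. Then $\Delta_q\#B(F)\ge1$ whenever $F\supseteq R$. Add a row of type $q$, with $D$ large enough to preserve $\Sigma_0$. Call it the *reserve row*.

Let $w_i$ have degree $n_i$ and leading coefficient $\lambda_i$. Put
$$n_e=\sum e_in_i,\qquad\lambda_e=\prod\lambda_i^{e_i}/e_i!.$$
The polynomial $\sigma(\#B)$ is dominant, since $2\#B=(2\#B-3m)+3m$. Let its degree be $n$ and its leading coefficient $M$.

The functions $(\#B)_e$ are nonnegative, so their leading contributions cannot cancel. Thus $(\#B)_e=0$ in $\mathcal A$ when $n_e>n$, and
$$\sum_{n_e=n}\lambda_e(\#B)_e=M.$$
These equations hold on some $Y\in\mathcal F$. Let $Z\supseteq R$ be a small support of $Y$, $M$, the $\lambda_i$ and the array. Put
$$b_e(F)=(\#B)_e(F\cap Z).$$
The $b_e$ are local functions into $\mathbb N$. Since $F\in Y$ implies $F\cap Z\in Y$, the following hold in $K$:
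$$b_e=0\ \text{ if }n_e>n,\qquad \sum_{n_e=n}\lambda_eb_e=M.$$
Also, $b_e=0$ if $|e|>k$, and $b_e\ge1$ in $K$ if $e$ selects just one block, from the reserve row.

Put $g=\sigma(m)+c-\#C$. It is dominant and has degree at most $n$. Its coefficient $a$ at $t^n$ lies in $K$, and $0\le a\le2M/3$. Its constant term is
$$g(0)=\sum_{e\ne0}\binom{w(0)}e m_e-\rho.$$
This lies in $J$ by (1), because each $Nm_e$ is integer-valued.

Our aim is to split and dilate the scheme, and to choose local integer functions $0\le c_e\le b_e$, so that
$$\sum_{e\ne0}\binom we c_e=g.\tag{2}$$
Here $g$ is dilated along with the weights. After splitting, $b_e$ keeps its meaning, and so equals the old $b$ at the vector obtained by merging the split rows.

**Step 3: a rough cut.** Let $s$ be the number of vectors $e$ with $n_e=n$ and $|e|\le k$. Choose one of them, $e^*$, with $\lambda_{e^*}b_{e^*}\ge M/s$. Put
$$d=|e^*|,\qquad b=b_{e^*},\qquad\delta=(3k(k+1))^{-k}.$$
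Choose an integer $L$ with $0<k/L<2^{-k}\delta/s$. Let
$$P(\theta)=\sum_{n_e=n}\lambda_eb_e\,\theta^{|e|}.$$

If $a=0$, put $\theta=0$. Otherwise let $\theta$ be the largest multiple of $1/L$ in $[0,1]$ with $P(\theta)<a$. In both cases
$$0\le a-P(\theta)\le kM/L.$$
Moreover $\theta^kM\le P(\theta)\le2M/3$, so $1-\theta\ge1/(3k)$.

Split row $i$ into a *main* row of weight $\theta w_i$, omitted if $\theta=0$, and $k+1$ *spare* rows of weight $(1-\theta)w_i/(k+1)$. Put $c_e=b_e$ for each nonzero $e$ that uses only main rows. In terms of the weights before splitting, what remains to be supplied is
$$g'=g-\sum_{e\ne0}\binom{\theta w}e b_e.$$
This polynomial is dominant and has degree at most $n$. Its coefficient at $t^n$ is at most $kM/L$. By (1), $g'(0)\in J$.

From each former row $i$, choose $e_i^*$ spare rows. Call the $d$ chosen rows the *sides*. Let their weights be $v_1,\dots,v_d$, with leading coefficients $\nu_1,\dots,\nu_d$. Their degrees add up to $n$, and
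$$b\,\nu_1\cdots\nu_d\ge\delta M/s>2^d\,kM/L.\tag{3}$$
At least one spare part of the reserve row is still unused.

**Step 4: an exact cut.** Dilate by $3k$. We keep the same letters for the dilated polynomials and their degrees. Then
$$g'=a't^{n'}+(\text{terms of degree at most }n'-3k),$$
where $n'\le n$. The numbers $n'$ and $\deg v_i$ are positive multiples of $3k$.

We break $g'$ into *pieces*. The first is $a't^{n'}-t^{n'-d}$. Subtracting it leaves a monic polynomial of degree $n'-d$. Whenever what remains is $t^j+yt^{j-1}+\cdots$ with $j\ge2d$, subtract the piece $t^j+(y-1)t^{j-1}$. We end with a monic polynomial $u$ of degree $2d-1$, and $u(0)=g'(0)$.

Each piece $Q$ is dominant. Its degree $j$ either equals $n$ or lies in $[2d,n-d]$, and $Q$ is divisible by $t^{j-d}$. Write $j=j_1+\dots+j_d$ as follows.

- If $j=n$, take $j_i=\deg v_i$.
- Otherwise take $1\le j_i<\deg v_i$ with $j_1>d$. This is possible because such sums fill the interval $[2d,n-d]$.

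Put
$$z_i^Q=\tfrac12\nu_it^{j_i}\quad(i\ge2),\qquad z_1^Q=\frac{Q}{b\,z_2^Q\cdots z_d^Q}.$$
In both cases $j_1>d$. So every $z_i^Q$ is a dominant polynomial with constant term 0.

Only the first piece can have degree $n$. If it does, (3) shows that each of its factors $z^Q_i$ has leading coefficient at most $\nu_i/2$. Hence $v_i-\sum_Qz_i^Q$ is dominant.

We may therefore split off from side $i$ one row of weight $z_i^Q$ for each piece $Q$. Let $e(Q)$ select one block from each of the $d$ rows belonging to $Q$. Then $b_{e(Q)}=b$. Put $c_{e(Q)}=b$. The corresponding term of (2) is $b\,z_1^Q\cdots z_d^Q=Q$.

The unused part of the reserve row has degree at least $3k$, which exceeds $\deg u$. Split off from it a row of weight $u$. For the vector $e$ that selects one block from this row, put $c_e=\min(1,b_e)$, which equals 1 in $K$. The corresponding term of (2) is $u$.

Let all other $c_e$ be zero. Now (2) holds. The constant term of every weight is a rational combination of old constant terms and $g'(0)$, so it lies in $J$. Splitting and dilation have preserved $\Sigma_0$.

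**Step 5: moving the array.** For each finite $E\subseteq Z$, apply 4.1.1 to the array assigned to $E$, the set $E$, and the integers $c_e(E)$. The results form a local array supported by $Z$. Keep the weights, and call the new scheme $\sigma'$.

By 4.1.1(a), $\sigma'$ satisfies $\Sigma_0$, and it agrees on $m$ with the split and dilated scheme. By 4.1.1(b) and (2),
$$\sigma'(\#C)=\#C+\sum_{e\ne0}\binom we c_e=\#C+g=\sigma'(m)+c.$$
So $\sigma'(\rho)=0$. ∎

# 5. Sets of Real Numbers

## 5.1 Models of REP

There are $2^\kappa=\kappa^+$ pairs $(B,m)$ consisting of a point set and a combination. List them in order type $\kappa^+$. We build an increasing chain of coherent theories, starting with the empty theory and taking unions at limits.

At the stage for $(B,m)$, apply 3.4.3 to $m$ and then to $2\#B-3m$. In each case add one of the two conditions if the result is coherent. If $B$ is large and the theory now contains $m\gg0$ and $2\#B-3m\gg0$, apply 4.2.1. Each stage adds at most three conditions, so the cardinality hypothesis of 4.2.1 is met.

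The union of the chain is coherent. Let $\mathcal U$ be given by 3.4.2. For the rest of this section, "a.e." refers to $\mathcal U$.

Call $f$ *huge* iff $f>h$ a.e. for every local $h$. By construction, each combination is a.e. equal to a local function, or is huge, or has a huge negative. If it is huge, then the condition $f\gg0$ was added whenever $f$ was considered, since the other outcomes of 3.4.3 exclude hugeness.

**Theorem 5.1.1.** *Let $B$ be a point set and $m$ a combination. Suppose that, almost everywhere, $m$ is an integer and $0\le m\le\#B$. Then $\#C=m$ a.e. for some $C\subseteq B$.*

*Proof.* By 2.2.1(a) and (b), a large point set has, for every local $h:\mathrm{Fin}\to\mathbb N$, a subset whose count is $h$ a.e.

By passing to complements in $B$, we may assume that $m\le\#B/2$ a.e. If $m$ is a.e. equal to a local function, we use 2.2.1(a) when $B$ is small, and the preceding remark when $B$ is large.

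Otherwise $m$ is huge. Then $B$ is large, and $2\#B-3m\ge m$ is huge. So 4.2.1 was applied to $(B,m)$. It gave $C\subseteq B$ and a local $c$ with $\#C=m+c$ a.e. In particular, $c$ is a.e. an integer.

Both $C$ and $B\setminus C$ have huge counts, so both are large. If $c\ge0$, remove from $C$ a subset with count $c$. If $c<0$, add to $C$ a subset of $B\setminus C$ with count $-c$. ∎

*Proof of Theorem A.* Clause 1 is the case $m=\#A$ of 5.1.1.

For clause 2, let $i<j$ be the residue of $\#B$ modulo $j$ almost everywhere, and let $m=(\#B-i\,\#\{0\})/j$. Applying 5.1.1 repeatedly, remove from $B$ a sequence of $j$ disjoint sets with count $m$. What remains has size $i$, and so has $i$ elements.

Clauses 3 and 4 follow from 2.2.1(b) and (c), since $\mathcal U\supseteq\mathcal F$. ∎

**Corollary 5.1.2.** *For these sizes, every $\mathcal P(\mathbb R^k)$ is a model of Katz's theory CS, and $\mathcal P(\mathbb N)$ is a model of CS and his outpacing principle.*

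*Proof.* Katz axiomatizes CS by his basic principles together with the division principles of clause 2 [K, 5.3.3]. The basic principles follow from the linear ordering of sizes, SUM, SUBSET and REP.

The outpacing principle says that a subset of $\mathbb N$ is smaller than another if its initial segments are eventually smaller. This follows from clause 4. ∎

## 5.2 An independence result

We now drop (H). Diamond was used only for 2.2.1(b). The P-ideal dichotomy works in the opposite direction: it produces an uncountable set all of whose countable subsets are very thin.

Throughout this section, suppose that $\mathcal U$ is locally asymptotic and satisfies REP for subsets of $\mathbb R$. For countably infinite $Z$ with chain $(Z_i)$, let $\mathcal V_Z$ be the image of $\mathcal U$ under the map that takes $F$ to the index of $F\cap Z$. It is a nonprincipal ultrafilter on $\mathbb N$. Sizes of subsets $A\subseteq Z$ are compared by comparing the functions $i\mapsto|A\cap Z_i|$ modulo $\mathcal V_Z$.

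**Fact 5.2.1.** $\mathcal V_Z$ is a P-point.

*Proof.* Let $f:\mathbb N\to\mathbb N$ satisfy $|f(i+1)-f(i)|\le1$. By choosing at most one point from each $Z_{i+1}\setminus Z_i$, we obtain $A,B\subseteq Z$ with
$$f(i)-f(0)=|A\cap Z_i|-|B\cap Z_i|.$$
By REP and SUM, there is a set $C\subseteq Z$ such that the right side equals $|C\cap Z_i|$ almost everywhere, or equals $-|C\cap Z_i|$ almost everywhere. In the second case $f$ is almost everywhere bounded, and hence almost everywhere constant. In both cases $f$ is equivalent to a nondecreasing function. Apply Fact A.3. ∎

Let $\mathcal I$ be the ideal of countable sets $A\subseteq\mathbb R$ such that $j\,\mathfrak n(A)<\mathfrak n(\mathbb N)$ for all $j\in\mathbb N$. It contains the finite sets.

**Lemma 5.2.2.** *$\mathcal I$ is a P-ideal, and every infinite set has an infinite subset in $\mathcal I$.*

*Proof.* In each part we work in a countable $Z$ that includes $\mathbb N$ and the sets concerned. Put $h(i)=|\mathbb N\cap Z_i|$.

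Let $A_1\subseteq A_2\subseteq\cdots$ belong to $\mathcal I$. By 5.2.1, there are $Y\in\mathcal V_Z$ and $i_1<i_2<\cdots$ such that $j\,|A_j\cap Z_i|<h(i)$ whenever $i\in Y$ and $i\ge i_j$. Put
$$A=\bigcup_j(A_j\setminus Z_{i_j}).$$
If $i_j\le i<i_{j+1}$, then $A\cap Z_i\subseteq A_j$. So $A\in\mathcal I$, and each $A_j\setminus A$ is finite.

Now let $A$ be countably infinite. For $j\ge1$, choose $i_j$ with $h(i_j)\ge j^2$, and choose distinct points $x_j\in A\setminus Z_{i_j}$. The set $A'$ of these points satisfies $|A'\cap Z_i|^2\le h(i)$ for all $i$. Since $\mathfrak n(A')$ is infinite, $A'\in\mathcal I$. ∎

*Proof of Theorem B.* By CH, the dichotomy of Fact A.4 applies to $\mathcal I$. Lemma 5.2.2 excludes its second alternative. So there is an uncountable set $B$ all of whose countable subsets belong to $\mathcal I$.

We may assume that $\mathfrak n(B)\le\mathfrak n(\mathbb N)$. For otherwise REP gives a subset of $B$ of size $\mathfrak n(\mathbb N)$. That subset is not in $\mathcal I$, so it is uncountable and can replace $B$.

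By REP, each subset of $B$ now has the size of a subset of $\mathbb N$. By CH, there is an injection $\iota$ from the set of these sizes into $B$.

We finish with an argument of Zermelo, applied to sizes in [MM] and [L]. Define by recursion on the ordinals
$$x_\alpha=\iota\big(\mathfrak n(\{x_\beta:\beta<\alpha\})\big).$$
Let $\alpha$ be least such that $x_\alpha=x_\gamma$ for some $\gamma<\alpha$. Then $\{x_\beta:\beta<\gamma\}$ is a proper subset of $\{x_\beta:\beta<\alpha\}$ and has the same size. This contradicts SUBSET. ∎

**Corollary 5.2.3.** *If ZFC is consistent, then ZFC + CH does not decide whether some locally asymptotic fine ultrafilter satisfies REP for all point sets.*

*Proof.* Theorem A applies in $L$, and Theorem B applies in the model given by Fact A.4. ∎

Theorem B does not cover ultrafilters that fail to be locally asymptotic, and Theorem A does not reach beyond the continuum. Two questions therefore remain.

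**Open Problem 1.** Does ZFC prove that some fine ultrafilter on Fin satisfies REP for all point sets?

**Open Problem 2.** Is it consistent that, for every set $X$, the subsets of the powers $X^k$ have sizes satisfying SUM, PRODUCT, SUBSET and REP?

# Appendix: Assumed Results

For A.1 and the $\Delta$-system lemma, see [Ku].

**Fact A.1.** Martin's Axiom implies that $\mathfrak c$ is regular and $2^{<\mathfrak c}=\mathfrak c$. The principle $\diamondsuit_\kappa$ gives sets $D_\alpha\subseteq\alpha^{<\omega}$ such that, for every $B\subseteq\kappa^{<\omega}$, the set $\{\alpha:D_\alpha=B\cap\alpha^{<\omega}\}$ is stationary. The axiom $V=L$ implies GCH and $\diamondsuit_{\omega_1}$, and CH implies Martin's Axiom.

**Fact A.2** (product Ramsey theorem). Fix $e\in\mathbb N^r$, a finite number of colours, and $n$. For sufficiently large finite sets $S_1,\dots,S_r$, every colouring of $\prod[S_i]^{e_i}$ is constant on $\prod[H_i]^{e_i}$ for some $n$-element sets $H_i\subseteq S_i$.

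**Fact A.3** [BDF, §1]. Let $\mathcal V$ be a nonprincipal ultrafilter on $\mathbb N$. Suppose that every $f:\mathbb N\to\mathbb N$ with $|f(i+1)-f(i)|\le1$ is $\mathcal V$-equivalent to a nondecreasing function. Then $\mathcal V$ is quasi-selective, and hence a *P-point*: given countably many members of $\mathcal V$, some member is included in each of them up to a finite set.

**Fact A.4** [AT]. An ideal is a *P-ideal* iff, given countably many of its members, some member includes each of them up to a finite set. If ZFC is consistent, so is ZFC + CH together with the following *P-ideal dichotomy on $\omega_1$*. For every P-ideal $\mathcal I$ of countable subsets of $\omega_1$ that contains the finite sets, either

1. some uncountable set has all its countable subsets in $\mathcal I$, or
2. $\omega_1$ is a countable union of sets that have no infinite subset in $\mathcal I$.

# Bibliography

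[AT] U. Abraham and S. Todorčević, Partition properties of $\omega_1$ compatible with CH, *Fund. Math.* 152 (1997), 165–181.

[BD] V. Benci and M. Di Nasso, Numerosities of labelled sets: a new way of counting, *Adv. Math.* 173 (2003), 50–67.

[BDF] A. Blass, M. Di Nasso and M. Forti, Quasi-selective ultrafilters and asymptotic numerosities, *Adv. Math.* 231 (2012); arXiv:1011.2089.

[DF1] M. Di Nasso and M. Forti, Numerosities of point sets over the real line, *Trans. Amer. Math. Soc.* 362 (2010), 5355–5371.

[DF2] M. Di Nasso and M. Forti, Euclidean integers, Euclidean ultrafilters, and Euclidean numerosities, arXiv:2207.07505.

[F] M. Forti, A Euclidean comparison theory for the size of sets, arXiv:2212.05527.

[K] F. M. Katz, *Sets and Their Sizes*, Ph.D. dissertation, MIT, 1981; arXiv edition, June 2001.

[Ku] K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.

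[L] Y. Li, A note on ded $\kappa$ and the part-whole principle, arXiv:2606.25290.

[MM] P. Mancosu and G. Massas, Totality, regularity, and cardinality in probability theory, *Philosophy of Science* 91 (2024).
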